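\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\begin{document}

\title{Exact temporal Tsirelson bound for arbitrary projective measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a recent note, W\'ojcik and W\'ojcik [arXiv:2512.24304] traced a reported violation of the temporal Tsirelson bound $K_3\le 3/2$ to a failure of the composition law for the evolution. The value $3/2$ also presupposes that the measurement has only two outcomes. Here we derive the exact bound for every projective measurement, with any number $M$ of outcomes and any assignment of the values $\pm1$ to them. For $M>2$ the optimum had been computed only numerically, up to $M=6$. The best assignment gives $3-2/M-27/(2M^4)+O(M^{-5})$, and for $M\ge3$ the smallest system that attains it has $3M-4$ levels. We also give a sharp bound for evolutions that miss the composition law by a given angle, and show that the ``superposed unitaries'' behind the reported violation saturate it.
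\end{abstract}

\maketitle

Quantum mechanics violates the classical limits on correlations found by Bell \cite{Bell} and by Leggett and Garg \cite{LG}, but only by a limited amount. In the temporal case one measures an observable $Q=\pm1$ at two out of three times and combines the correlators into $K_3=C_{12}+C_{23}-C_{13}$. The classical limit is $1$. The quantum limit for two-outcome (L\"uders) measurements, known as the temporal Tsirelson bound, is $3/2$ in every dimension \cite{Fritz,Budroni13}.

Chatterjee et al.\ \cite{Chatterjee} reported larger values for a qubit driven by a superposition of unitaries. W\'ojcik and W\'ojcik \cite{WW} attributed the excess to the failure of the composition law $V_{13}=V_{23}V_{12}$, and showed that it disappears when the law is restored (see also \cite{Baranwal}, and \cite{Le} for the role of divisibility). They did not quantify how the bound depends on this law, and the law alone does not secure the bound. Budroni and Emary \cite{BE} had found that $3/2$ is exceeded when the apparatus resolves $M>2$ outcomes, each reported as $+1$ or $-1$. They obtained the maxima for $M\le6$ by numerical semidefinite programming, and gave a spin model that approaches $3$ with a gap of order $M^{-1/2}$. Later studies treat particular systems, or ask what such values imply for macrorealism \cite{Wang,Kumari,HM,Baranwal,Das}. To our knowledge the maximum for general $M$ has remained unknown.

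In this paper we find that maximum, Eq.~(\ref{main}), and the smallest dimension in which it is reached, Eq.~(\ref{dim}). We then give the bound for an inconsistent evolution, Eq.~(\ref{defect}). The situation defended in \cite{WW} is the case $M=2$ with no inconsistency.

Let us first fix the notation. The measurement consists of orthogonal projectors $\Pi_1,\dots,\Pi_M$ that sum to $I$ and carry values $q_a=\pm1$, so that $Q=\sum_aq_a\Pi_a$. The value $q$ is carried by $m_q$ projectors. Reversing the sign of $Q$ changes no correlator, so we take $m_+\ge m_-\ge1$. The same measurement is used at times $t_1<\dots<t_n$. Until the last section, the evolution is unitary and obeys the composition law. The dimension is arbitrary, so an environment can be counted as part of the system. Correlators are linear in the initial state, which we therefore take to be a unit vector $\psi$.

We write $\Pi_a^{(j)}$ and $Q_j$ for the Heisenberg operators at time $t_j$, and $Q_j^q=(I+qQ_j)/2$. The probability of the values $q,q'$ at times $t_j<t_k$ is
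\begin{equation}
p_{jk}(q,q')=\sum_{a:\,q_a=q}\|Q_k^{q'}\Pi_a^{(j)}\psi\|^2,
\end{equation}
and $C_{jk}=\sum qq'p_{jk}(q,q')$. A L\"uders measurement of the same $Q$ would give $\ell_{jk}(q,q')=\|Q_k^{q'}Q_j^q\psi\|^2$, with correlators $C^L_{jk}$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{pinch}
p_{jk}(q,q')\ge \ell_{jk}(q,q')/m_q,
\end{equation}
with equality exactly when the $m_q$ vectors $Q_k^{q'}\Pi_a^{(j)}\psi$ coincide. This is the pinching inequality \cite{Hayashi}. The same factor appears in the bound $1-1/M$ on the quantum witness \cite{Schild}, and for $m_\pm=2$ a related decomposition of the correlators is given in \cite{Baranwal}.

What we need in addition is a converse, which says that the probability left over in Eq.~(\ref{pinch}) can be placed at will for all pairs of times at once. Take any finite-dimensional L\"uders model $\psi,Q_1,\dots,Q_n$ in which each $Q_j$ has both eigenvalues, and any signs $\epsilon_{jk}(q)$. Then there is an experiment with $(m_+,m_-)$ outcomes in which
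\begin{equation}\label{conv}
p_{jk}(q,q')=\frac{\ell_{jk}(q,q')}{m_q}
+\frac{m_q-1}{m_q}\|Q_j^q\psi\|^2\,\delta_{q',\epsilon_{jk}(q)}.
\end{equation}

To build it, write $Q_j^q\psi=\|Q_j^q\psi\|\,e$ for each $j<n$ and $q$, where $e$ is a unit vector in the range of $Q_j^q$. Append an orthogonal space $F_j^q$ of dimension $m_q-1$. On it set $Q_j=q$ and $Q_k=\epsilon_{jk}(q)$ for $k>j$, and give the earlier observables either sign. In $\mathbb{C}e\oplus F_j^q$ choose an orthonormal basis $g_a$ with $e=\sum_ag_a/\sqrt{m_q}$. Let $\Pi^{(j)}_a$ project onto $g_a$, and add the rest of the range of $Q_j^q$ to one of these projectors. The unnormalized state after the value $q$ is then
\begin{equation}
\|Q_j^q\psi\|^2\,\big(\ket{e}\bra{e}+I_{F_j^q}\big)/m_q,
\end{equation}
which gives Eq.~(\ref{conv}). At $t_n$ split the eigenspaces of $Q_n$ in any way. Finally, append unoccupied levels so that the rank of each $\Pi_a^{(j)}$ is independent of $j$. There are then unitaries $V_{j,j+1}$ that turn one fixed measurement into all of these, and we define the longer evolutions as their products.

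This already settles the balanced case $m_+=m_-=m$. There $p_{jk}-\ell_{jk}/m$ is nonnegative with total weight $1-1/m$, and we may choose $\epsilon_{jk}(q)=\pm q$ freely for each pair. Hence, for any real coefficients,
\begin{equation}\label{bal}
\max\sum_{j<k}\lambda_{jk}C_{jk}=\frac{\beta_L}{m}+\Big(1-\frac1m\Big)\sum_{j<k}|\lambda_{jk}|,
\end{equation}
where $\beta_L$ is the L\"uders maximum, which is attained in finite dimension \cite{Budroni13}. In particular, $\max K_3=3-3/M$.

\section{Leggett-Garg scenario with $M$ outcomes}

Let us now turn to three times and an arbitrary assignment, with imbalance $\kappa=(m_+-m_-)/M$. We will show that the maximum of $K_3$ over all dimensions, states, measurements and evolutions is
\begin{equation}\label{main}
\mathcal{K}(m_+,m_-)=3-\frac2M-\frac{M}{2m_+m_-}\sup_{0<\eta<1/2}\Gamma_\eta,
\end{equation}
where
\begin{equation}\label{Gamma}
\Gamma_\eta=\eta^3\left(\frac{1}{1-\eta-\eta^2}-\frac{\kappa^2}{1-2\eta}\right).
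\end{equation}
For $\kappa>0$ the supremum is reached at the unique root in $(0,1/2)$ of the quintic equation
\begin{equation}\label{root}
\kappa^2=\Phi(\eta)\equiv\frac{(1-\eta)(3+\eta)(1-2\eta)^2}{(3-4\eta)(1-\eta-\eta^2)^2}.
\end{equation}
For $\kappa=0$ the supremum is $1/2$, in agreement with Eq.~(\ref{bal}). From now on we assume $0<\kappa<1$.

We begin by reducing the problem to three L\"uders observables. We have
\begin{equation}
3-K_3=2\sum_q\big[p_{12}(q,-q)+p_{23}(q,-q)+p_{13}(q,q)\big].
\end{equation}
Since $1/m_q=(1-q\kappa)M/(2m_+m_-)$, Eq.~(\ref{pinch}) gives
\begin{equation}\label{red}
3-K_3\ge\frac{M}{2m_+m_-}\,\Lambda,
\end{equation}
where
\begin{equation}
\Lambda=2\sum_q(1-q\kappa)\big[\ell_{12}(q,-q)+\ell_{23}(q,-q)+\ell_{13}(q,q)\big].
\end{equation}
Equation~(\ref{conv}) with $\epsilon_{12}(q)=\epsilon_{23}(q)=q$ and $\epsilon_{13}(q)=-q$ turns Eq.~(\ref{red}) into an equality. It remains to minimize $\Lambda$.

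We use the real scalar product $\ip{u}{u'}=\mathrm{Re}\langle u|u'\rangle$ and put
\begin{equation}
\psi_j=Q_j\psi,\quad h=\frac{\psi_1+\psi_2}{2},\quad d=\frac{\psi_1-\psi_2}{2}.
\end{equation}
Then $\ip hd=0$, and we can write $\|h\|=c=\cos\Delta$ and $\|d\|=s=\sin\Delta$ with $\Delta\in[0,\pi/2]$. The identity $Q_k^{-q}Q_j^q\psi=\frac q2Q_k^{-q}(\psi_j-\psi_k)$, together with its version for $-Q_k$, gives
\begin{align}
\Lambda={}&2\ip{d}{(I+\kappa Q_2)d}\nonumber\\
&+\tfrac12\ip{\psi_2-\psi_3}{(I+\kappa Q_3)(\psi_2-\psi_3)}\nonumber\\
&+\tfrac12\ip{\psi_1+\psi_3}{(I-\kappa Q_3)(\psi_1+\psi_3)}.
\end{align}
The last two lines add up to
\begin{equation}
2+2\ip{\psi}{Q_3d}-2\kappa\ip\psi h-2\kappa\ip{h}{Q_3d}.
\end{equation}
Completing the squares with $w=\psi-\kappa h$, we obtain $\Lambda=1-\kappa^2+G$, where
\begin{equation}\label{G}
G=\|w+Q_3d\|^2+\|(I+\kappa Q_2)d\|^2.
\end{equation}
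As $1-\kappa^2=4m_+m_-/M^2$, the constant produces the term $2/M$ in Eq.~(\ref{main}). So we have to prove that $\min G=\sup_\eta\Gamma_\eta$.

Next we bound $G$ by a function of a few numbers. Define $\zeta\in[-\pi/2,\pi/2]$ by $\ip\psi d=s\sin\zeta$, taking $\zeta=0$ if $s=0$. Bessel's inequality gives
\begin{equation}\label{bessel}
\ip\psi h\le c\cos\zeta.
\end{equation}
Put $\chi=\Delta-\zeta$ and $z=1-\kappa e^{i\chi}$. Then
\begin{equation}
\|w\|\ge|e^{i\zeta}-\kappa c|=|cz+is|.
\end{equation}
Because $\|Q_3d\|=s$, it follows that
\begin{equation}\label{first}
\|w+Q_3d\|\ge\max\{|cz+is|-s,0\}=|cz+sf|,
\end{equation}
where $f$ is a point of the disc $|f-i|\le1$ that minimizes $|cz+sf|$.

For the second term of $G$ consider $v=Q_2^+\psi=(\psi+h-d)/2$. It satisfies
\begin{align}
\ip{v}{Q_2^+d}&=\ip vd=-s\cos\tfrac{\Delta+\zeta}{2}\sin\tfrac\chi2,\\
\|v\|^2&=\ip\psi v\le\cos^2\tfrac{\Delta+\zeta}{2},
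\end{align}
where we used Eq.~(\ref{bessel}). The Cauchy-Schwarz inequality yields
\begin{equation}\label{cs}
\|Q_2^+d\|^2\ge s^2\sin^2(\chi/2).
\end{equation}
(If the cosine vanishes, then $\chi=0$ and this is trivial.) Therefore
\begin{equation}
\|(I+\kappa Q_2)d\|^2=(1-\kappa)^2s^2+4\kappa\|Q_2^+d\|^2\ge s^2|z|^2.
\end{equation}
With $\rho=|1+csf|$, the two estimates combine into
\begin{align}
G&\ge|cz+sf|^2+s^2|z|^2=|z+csf|^2+s^4|f|^2\nonumber\\
&\ge(\rho-\kappa)^2+s^4|f|^2.\label{scalar}
\end{align}

Now fix any $\eta\in(0,1/2)$ and let $\nu=(1-2\eta)/\eta^3$. Then
\begin{equation}\label{sq1}
(\rho-\kappa)^2=\frac{\rho^2}{1+\nu}-\frac{\kappa^2}{\nu}+\frac{[\nu\rho-(1+\nu)\kappa]^2}{\nu(1+\nu)}.
\end{equation}
Write $|f|=2\sin\gamma$ with $\gamma\in[0,\pi/2]$. The disc condition reads $\mathrm{Im}f\ge2\sin^2\gamma$, and so $\mathrm{Re}f\ge-\sin2\gamma$. Using $1+\eta\nu=(1-\eta)^2/\eta^2$, we find
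\begin{align}
&\rho^2+(1+\nu)s^4|f|^2\nonumber\\
&\quad\ge1-2cs\sin2\gamma+4s^2(1+\nu s^2)\sin^2\gamma\nonumber\\
&\quad=1-\eta+\frac{(\eta\cos\gamma-2cs\sin\gamma)^2}{\eta}\nonumber\\
&\qquad+\frac{[\eta^2-2(1-\eta)s^2]^2}{\eta^3}\sin^2\gamma.\label{sq2}
\end{align}
We drop the squares in Eqs.~(\ref{sq1}) and (\ref{sq2}). Since $1+\nu=(1-\eta)(1-\eta-\eta^2)/\eta^3$, what is left is
\begin{equation}
G\ge\frac{1-\eta}{1+\nu}-\frac{\kappa^2}{\nu}=\Gamma_\eta.
\end{equation}
This proves that $K_3\le\mathcal{K}(m_+,m_-)$.

\section{Optimal Experimental Protocols}

To reach the bound we must make every step an equality. The last line of Eq.~(\ref{scalar}) is tight, and the left side of Eq.~(\ref{sq2}) equals $1-\eta$, exactly when
\begin{gather}
s^2=\frac{\eta^2}{2(1-\eta)},\qquad \sin^2\gamma=\frac{(1-\eta)^2}{3-4\eta},\nonumber\\
f=-2e^{-i\gamma}\sin\gamma,\qquad \chi=\arg(1+csf).\label{opt}
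\end{gather}
For these values
\begin{equation}
\rho^2=1-\eta-4(1+\nu)s^4\sin^2\gamma=\frac{(1-\eta)^3(3+\eta)}{3-4\eta},
\end{equation}
so the square in Eq.~(\ref{sq1}) vanishes exactly when Eq.~(\ref{root}) holds. That equation has one root, because $\Phi(0)=1$, $\Phi(1/2)=0$ and $\Phi$ is strictly decreasing. Indeed,
\begin{align}
\frac{\Phi'}{\Phi}={}&\Big[\frac1{3+\eta}-\frac1{1-\eta}\Big]\nonumber\\
&+\Big[\frac4{3-4\eta}+\frac{2+4\eta}{1-\eta-\eta^2}-\frac4{1-2\eta}\Big].
\end{align}
The first bracket is negative. In the second, the two positive terms are at most $\frac43(1-2\eta)^{-1}$ and $\frac83(1-2\eta)^{-1}$.

A qubit with real amplitudes realizes these values. Identify its state plane with $\mathbb{C}$, take $\psi=e^{i\zeta}$ with $\zeta=\Delta-\chi$, and let the observables be the reflections
\begin{gather}
Q_1u=e^{i(\zeta+\Delta)}\bar u,\qquad Q_2u=e^{-i\chi}\bar u,\nonumber\\
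Q_3u=e^{-i(\chi+2\gamma)}\bar u.\label{model}
\end{gather}
Then $h=c$ and $d=is$, and we get $w+Q_3d=e^{-i\chi}(cz+sf)$ and $(I+\kappa Q_2)d=is\bar z$. Hence $G=\Gamma_\eta$ at the root of Eq.~(\ref{root}). Applying the construction (\ref{conv}) to this qubit completes the proof of Eq.~(\ref{main}).

Let us now compare different assignments. Equation~(\ref{main}) can be written as $\mathcal{K}=3-\frac2M[1+\sup_\eta\Gamma_\eta/(1-\kappa^2)]$, and
\begin{equation}\label{mono}
\frac{\Gamma_\eta}{1-\kappa^2}=\frac{\eta^3}{1-2\eta}\left[1-\frac{\eta(1-\eta)}{(1-\kappa^2)(1-\eta-\eta^2)}\right].
\end{equation}
This decreases strictly with $\kappa$, and the supremum is attained when $\kappa>0$. The best assignment is therefore always $m_-=1$. This was seen numerically for $M\le5$ in \cite{BE}, where $M=6$ is mentioned as an exception. For an assignment that is the same at all times, there is none. Table~\ref{tab} compares Eq.~(\ref{main}) with the maxima computed in that work.

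\begin{table}[t]
\caption{\textbf{Temporal Tsirelson bound for $M$ outcomes.} The third column is Eq.~(\ref{main}) with $m_-=1$, evaluated at the listed root of Eq.~(\ref{root}). The fourth is quoted from \cite{BE}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$M$ & $\eta$ & $\mathcal{K}(M-1,1)$ & Ref.~\cite{BE} & $N_{\min}$\\ \hline
3 & 0.4556 & 2.21151 & 2.211507 & 5\\
4 & 0.4159 & 2.45463 & 2.454629 & 8\\
5 & 0.3802 & 2.57933 & 2.579333 & 11\\
6 & 0.3483 & 2.65601 & 2.656005 & 14
\end{tabular}
\end{ruledtabular}
\end{table}

For large $M$ we have $1-\kappa^2=4(M-1)/M^2$ and $\Phi=1-4\eta/3+O(\eta^2)$, so $\eta=3/M+O(M^{-2})$. Equation~(\ref{mono}) then gives
\begin{equation}
\mathcal{K}(M-1,1)=3-\frac2M-\frac{27}{2M^4}+O(M^{-5}).
\end{equation}
Since $\Gamma_\eta>0$ for small $\eta$, we always have $K_3<3-2/M$. For a closed system with $N\ge3$ levels this implies
\begin{equation}\label{levels}
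3-\frac{2}{N-1}\le\max K_3<3-\frac2N.
\end{equation}
The upper bound holds because $M\le N$. The lower bound uses the mechanism of \cite{Schild}. Resolve all levels, assign $-1$ to the last one, and start in the first. Let $V_{12}$ produce the uniform superposition of the first $N-1$ levels, and let $V_{23}$ send this superposition to the last level. Then $C_{12}=-C_{13}=1$ and $C_{23}=1-2/(N-1)$.

We next ask how many levels are needed to reach Eq.~(\ref{main}) exactly, which the method of \cite{BE} leaves undetermined. For a closed system and $m_+>m_-$ the answer is
\begin{equation}\label{dim}
N_{\min}=3m_++m_--2.
\end{equation}
For the best assignment this equals $3M-4$. It explains why the numerical search in \cite{BE} saturated at $N=5$ for $M=3$ and at $N=8$ for $M=4$, and had not saturated by $N=9$ for $M=5$.

To see that this many levels suffice, take the qubit (\ref{model}) and the spaces $F_1^\pm,F_2^\pm$, with $Q_1=q$ on $F_2^q$. Add $m_+-m_-$ levels on which $Q_1=Q_2=-1$ and $Q_3=+1$. Each $Q_j$ now has the eigenvalue $+1$ with multiplicity $2m_+-1$ and the eigenvalue $-1$ with multiplicity $M-1$. All projectors but one of each sign have rank one, so the ranks match at the three times.

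For necessity, suppose that some experiment attains the bound. Its state can be taken pure, and all the inequalities above are then equalities at the root $\eta$. In particular Eq.~(\ref{opt}) holds, so $0<\Delta<\pi/6$ and $0<\gamma<\pi/4$. The point $1+csf\ne1$ lies on the circle of radius $cs$ centered at $1+ics$, and therefore
\begin{equation}
0<\chi\le2\arctan(cs)<2\Delta.
\end{equation}
Moreover $\kappa<\rho$, so $cz+sf=c(1-\kappa/\rho)(1+csf)+s^3f$ has a positive imaginary part and is nonzero. It follows that $|cz+is|>s$, and that $cz+is$ is a positive multiple of $i-f=ie^{-2i\gamma}$.

Equality in Eq.~(\ref{first}) now forces equality in Eq.~(\ref{bessel}), as well as $Q_3d=-sw/\|w\|$. Thus $\psi$ lies in the real plane $E$ spanned by $h$ and $d$. In the coordinates $h=c$, $d=is$ we have $\psi=e^{i\zeta}$ and $Q_3d=-ise^{-i(\chi+2\gamma)}$. Since $0<\chi+2\gamma<\pi$, the vectors $d$ and $Q_3d$ span $E$, and $Q_3$ acts on $E$ as in Eq.~(\ref{model}). Equality in Eq.~(\ref{cs}) gives $Q_2^+d\in\mathbb{R}v$. Together with $Q_2^+\psi_2=v$, this shows that $Q_2$ also acts on $E$ as in Eq.~(\ref{model}).

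The axes of these two reflections meet at the angle $\gamma$, so $Q_2$ and $Q_3$ do not commute. The state makes an angle $\Delta-\chi/2\in(0,\pi/2)$ with the axis of $Q_2$, so $Q_3^{-q}Q_2^q\psi\ne0$ for both $q$. Also $\|Q_2^-Q_1^+\psi\|=s\cos(\chi/2)\neq0$.

We can now use the equality condition of Eq.~(\ref{pinch}). The vectors $\Pi_a^{(1)}\psi$ with $q_a=+1$ have the same nonzero image under $Q_2^-$ and the same image under $Q_3^+$. They are therefore nonzero, and their differences span a space $S_1$ of dimension $m_+-1$ on which $Q_2=+1$ and $Q_3=-1$. In the same way, the differences of the vectors $\Pi_a^{(2)}\psi$ with $q_a=q$ span a space $S_2^q$ of dimension $m_q-1$ on which $Q_2=Q_3=q$. So the range of $Q_2^+$ contains $S_1\oplus S_2^+$, and the range of $Q_3^-$ contains $S_1\oplus S_2^-$. Both inclusions are strict, since otherwise $Q_2$ and $Q_3$ would commute. As $Q_2$ and $Q_3$ are unitarily equivalent,
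\begin{equation}
N=\mathrm{rank}\,Q_2^++\mathrm{rank}\,Q_3^-\ge(2m_+-1)+(M-1),
\end{equation}
which proves Eq.~(\ref{dim}).

\section{Departures from the Composition Law}

Finally, we relax the condition singled out in \cite{WW}. Consider $K_n=\sum_{j<n}C_{j,j+1}-C_{1n}$ with $n\ge3$. Suppose that $C_{1n}$ is measured with the evolution $V_{1n}=V_{n-1,n}\cdots V_{12}W$, where the spectrum of the unitary $W$ lies in an arc of length $\delta<\pi$. For a qubit, $\delta$ is the angle through which $W$ rotates the Bloch sphere. Then
\begin{equation}\label{defect}
K_n\le n-\frac{n}{m_+}\Big(1-\cos\frac{\pi-\delta}{n}\Big),
\end{equation}
and for $m_+=m_-$ the bound is attained for all $n$ and $\delta$. For $M=2$ and $\delta=0$ it reduces to the known value $n\cos(\pi/n)$ \cite{Budroni13}.

The proof uses the fact that L\"uders correlators are scalar products, $C^L_{jk}=\ip{\psi_j}{\psi_k}$ \cite{Fritz}. In the run for $C_{1n}$ the vector $\psi_n$ is replaced by $\psi_n'=W^\dagger Q_nW\psi$. With a suitable global phase, $W$ and $W^\dagger$ move each unit vector through an angle of at most $\delta/2$. Passing through $Q_nW\psi$, we see that the angle between $\psi_n$ and $\psi_n'$ is at most $\delta$.

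Let $\theta_j$ be the angle between $\psi_j$ and $\psi_{j+1}$ for $j<n$, and let $\theta_n$ be the angle between $\psi_n'$ and $-\psi_1$. Then $K_n^L=\sum_j\cos\theta_j$, and the triangle inequality gives $\sum_j\theta_j\ge\pi-\delta$. Decreasing the angles until their sum is $\pi-\delta$ can only raise $\sum_j\cos\theta_j$. For $\delta>0$ any two of them then add up to less than $\pi$, so replacing two unequal angles by their mean raises it further. The maximum thus has equal angles, and $K_n^L\le n\cos[(\pi-\delta)/n]$. The case $\delta=0$ follows by continuity. Equation~(\ref{pinch}) gives $n-K_n\ge(n-K_n^L)/m_+$, which is Eq.~(\ref{defect}).

For equality, take coplanar qubit observables whose Bloch vectors are spaced by $(\pi-\delta)/n$, and let $W$ advance the last one by a further $\delta$. Apply the construction (\ref{conv}) with $\epsilon_{j,j+1}(q)=q$, $\epsilon_{1n}(q)=-q$ and $W=I$ on the added levels.

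These results cover two ways of running a test with superposed evolutions.

\begin{itemize}
\item \textbf{Renormalized superposition.} As shown in \cite{WW}, the operators of \cite{Chatterjee} are $U(t)=e^{-i\tau(t)P}$, where $P$ is a Pauli operator that anticommutes with $Q=\sigma_z$ and $\tan\tau=\xi\tan t$. In terms of the superposition parameters, $\xi^2=(1+\cos\phi\sin2\alpha)/(1+\sin2\alpha)$ takes all values in $(0,1]$. The experiment uses $V_{12}=V_{23}=U(T)$ and $V_{13}=U(2T)$. Choose $\tan T=(1+2\xi^2)^{-1/2}$. Then $\tau(2T)=\pi/2-\tau(T)$, so $\delta=\pi-6\tau(T)$ and
\begin{equation}
K_3=3\cos2\tau(T)=3\cos\frac{\pi-\delta}{3}.
\end{equation}
As $\xi$ varies, $\delta$ covers $[0,\pi)$. This family therefore saturates Eq.~(\ref{defect}) for every $\delta$, and no L\"uders experiment in any dimension does better with the same inconsistency.

\item \textbf{Retained control.} Let a $D$-level control select the branch, let the joint evolution obey the composition law, and discard no runs. If the control is never read, the bound is $3/2$. If it is read in a fixed basis whenever $Q$ is measured, then $m_+=m_-=D$ and the bound is $3-3/(2D)$. Two branches can thus give at most $9/4$.
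\end{itemize}

To conclude, we have determined the three-time temporal Tsirelson bound for all projective measurements, together with the best assignment of values and the smallest system that attains it. For balanced measurements we have also obtained the bound for every linear combination of correlators, and the exact dependence of the bound for $K_n$ on a failure of the composition law. These are limits on quantum correlations. Whether a value above $3/2$ says more against macrorealism is a separate question \cite{Kumari,HM,Baranwal}.

Some cases remain open. For $m_+>m_-$ we do not claim that Eq.~(\ref{defect}) is tight. The exact maximum at a fixed dimension below $N_{\min}$ is also unknown, although Eq.~(\ref{levels}) locates the optimum over all measurements on $N$ levels to within $2/[N(N-1)]$.

\end{document}
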